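\documentclass[a4paper,11pt,headings=small,abstract]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sH}{\mathscr H}
\newcommand{\bH}{\mathbf H}
\newcommand{\bM}{\mathbf M}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\KL}{\mathrm{KL}}
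\newcommand{\Aone}{\textup{($\mathscr A1$)}}
\newcommand{\Amix}{\textup{($\mathscr A_a$)}}
\allowdisplaybreaks

\title{\Large Exact sup-norm rates for invariant density estimation\\ under a heat kernel bound and polynomial mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the minimax rate, logarithms included, for estimating a $\beta$-H\"older invariant density in sup-norm from a continuous record of length $T$. The process takes values in $\R^d$, satisfies an on-diagonal heat kernel bound and mixes at speed $t^{-a}$. It may be a function of an unobserved Markov process. For $d\ge3$, the rate $(\log T/T)^{\beta/(2\beta+d-2)}$ is attainable if and only if $a\ge\beta/(\beta+d-2)$, and it is then attained by a bandwidth rule that knows neither $\beta$ nor any constant of the process. This frees a theorem of Dexheimer, Strauch and Trottner from the restriction $\beta>2$, from the iterated logarithm lost in adaptation, and from exponential mixing. For fully observed Markov processes with positive density, a sweeping argument removes a further logarithm from the part of the risk caused by mixing. In dimension one it gives the rate $T^{-1/2}$ for all exponentially mixing Markov processes with the heat kernel bound, including jump diffusions.
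\end{abstract}

\section{Introduction}

The invariant density $\rho$ of an ergodic process $X$ in $\R^d$ can be recovered more accurately from a continuous record $(X_t)_{0\le t\le T}$ than from $T$ independent observations, because a diffusive path visits many small sets in one unit of time. The gain depends on how fast the process spreads over short times and on how fast it forgets its past. This paper works out what each of these two properties contributes to the sup-norm risk.

For scalar diffusions, local time yields the rate $T^{-1/2}$, even uniformly in space \cite{Kut,AS18}. In higher dimensions, Dalalyan and Rei\ss{} \cite{DR} derived fast pointwise rates for reversible diffusions from a heat kernel bound and a spectral gap. Strauch \cite{Str} obtained adaptive sup-norm rates and lower bounds for such diffusions. The pointwise and $L^2$ theory for non-reversible diffusions and jump diffusions is developed in \cite{AG20,AG21,AN}, and sup-norm drift estimation under exponential mixing in \cite{AS22,Dex}. Another line of work derives Bernstein inequalities for unbounded observables from functional inequalities or resolvent estimates for the generator \cite{GGW,Zhu}. We assume no such estimate.

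The most general sup-norm result known to us is Theorem 4.2 of Dexheimer, Strauch and Trottner \cite{DST}. It concerns exponentially $\beta$-mixing Markov processes whose transition densities satisfy $p_t\le ct^{-d/2}$ for $t\le1$. For a density of H\"older smoothness $\beta$, it gives the rates $\sqrt{\log T/T}$, $\log T/\sqrt T$ and $(\log T/T)^{\beta/(2\beta+d-2)}$ for $d=1$, $d=2$ and $d\ge3$, respectively. It requires $\beta>1$ if $d=1$ and $\beta>2$ if $d\ge2$, and its adaptive version loses an iterated logarithm. Remark 4.3 of \cite{DST} regards the restriction on $\beta$ for $d\ge3$ as inevitable, and the iterated logarithm as the cost of not knowing the constants of the process.

We remove both, and we replace exponential mixing by mixing at an arbitrary polynomial speed $t^{-a}$. Put
\begin{equation}\label{rates}
\Psi_{d,\beta}(T)=\begin{cases}T^{-1/2},&d=1,\\ T^{-1/2}\log T,&d=2,\\ (\log T/T)^{\frac{\beta}{2\beta+d-2}},&d\ge3,\end{cases}
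\qquad
\gamma_a(x)=\begin{cases}x^{-\frac a{1+a}},&0<a<1,\\ \sqrt{\log x/x},&a=1,\\ x^{-1/2},&a>1.\end{cases}
\end{equation}
Theorems \ref{thm:upper} and \ref{thm:lower} show that, for all $d\ge1$, $\beta>0$ and $a>0$, the minimax sup-norm risk on a bounded domain is of exact order
\[
\begin{cases}
\Psi_{d,\beta}(T)+\gamma_a(T/\log T)&\text{for functions of a Markov process},\\
\Psi_{d,\beta}(T)+\gamma_a(T)&\text{for Markov processes with locally positive density}.
\end{cases}
\]
One estimator attains both rates. For $d\ge2$ it follows that $\Psi_{d,\beta}$ is attainable exactly when $a\ge\beta/(\beta+d-2)$, so that the mixing coefficients need not even be summable. For exponentially mixing Markov processes, positivity is not needed and the minimax rate is $\Psi_{d,\beta}$ in every dimension. For $d=1$ this improves the rate of \cite{DST} by the factor $\sqrt{\log T}$. The exponent $a/(1+a)$, and the fact that nonparametric rates can survive non-summable mixing, appear for discrete-time empirical processes in the work of Deb and Mukherjee \cite{DM}.

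Section \ref{sec:frame} sets up the framework. In Section \ref{sec:moments} we split the stochastic error into a martingale part and a predictable part, as Wu and Mielniczuk \cite{WM} did for linear time series. The martingale part is controlled by the occupation time of a ball of radius $h$, which on the scale of the kernel is of order $h^{2-d}$ rather than $h^{-d}$. This is why small $\beta$ causes no difficulty. The predictable part averages functions that are bounded uniformly in $h$, which is why slow mixing suffices. The sharper bound for Markov processes rests on a version of balayage that places all kernels under one integrable envelope. Section \ref{sec:est} contains the estimator and the minimax theorems. The proofs are given in the appendices.

\paragraph{Basic notation.}
We write $|B|$ for Lebesgue measure, $\|\cdot\|_{L^q}$ for Lebesgue norms and $\|\cdot\|_p$ for the norm of $L^p(\PP)$. The total variation norm is $\|\pi\|_{\mathrm{TV}}=\sup_{|f|\le1}|\pi(f)|$. We fix a nonempty bounded open set $D\subset\R^d$ and a bounded open set $U\supset\overline D$, and put $\|f\|_D=\sup_D|f|$. Let $j$ be the largest integer strictly smaller than $\beta$. The class $\mathcal H_U(\beta,\mathsf L)$ consists of the $C^j$ functions on $U$ that are bounded by $\mathsf L$ and whose derivatives of order $j$ are $(\beta-j)$-H\"older with constant $\mathsf L$. The kernel $K$ is Lipschitz, supported in $[-1/2,1/2]^d$ and of order $\ell$. We put $K_h=h^{-d}K(\cdot/h)$ and $k_0=\|K\|_\infty\ge1$.

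The horizon $T$ is taken to be an integer, since a fraction of the record can be discarded. All statements are for $T\ge T_0$. The threshold $T_0$ and the constants $c,C>0$ depend only on the fixed parameters, and not on $T$ or on the process. A family has \emph{polynomial size} if it has at most $T^C$ members.

\section{Basic framework and occupation times of small sets}\label{sec:frame}

Let $Y$ be a right-continuous Markov process on a Borel subset $E$ of a Polish space, with Borel semigroup $(P_t)$ and invariant probability measure $\nu$. Under $\PP$ it is stationary and indexed by $t\ge-1$, with natural filtration $(\cF_t)$. We observe $X_t=\chi(Y_t)$ for $0\le t\le T$, where $\chi\colon E\to\R^d$ is a Borel map, and we denote the law of $X_t$ by $\mu$. A function $g$ on $\R^d$ is identified with $g\circ\chi$. We call $X$ \emph{Markovian} if $E\subset\R^d$ and $\chi$ is the inclusion. With $\delta_t(y)=\|P_t(y,\cdot)-\nu\|_{\mathrm{TV}}$, our assumptions are the following.
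\begin{itemize}[leftmargin=3.2em]
\item[\Aone] $\PP^y(X_t\in B)\le c_0t^{-d/2}|B|$ for all $y\in E$, $t\in(0,1]$ and Borel sets $B\subset\R^d$.
\item[\Amix] $\nu(\delta_t)\le c_1(1+t)^{-a}$ for all $t\ge0$.
\end{itemize}
By \Aone, $\mu$ has a density $\rho\le c_0$. Exponential $\beta$-mixing implies \Amix{} for every $a>0$.

Call a function $g$ on $\R^d$ \emph{$h$-localised}, for $h\in(0,1]$, if $\|g\|_{L^1}\le k_0$ and $\|g\|_\infty\le k_0h^{-d}$. The kernels $K_h(x-\cdot)$ are the main examples. Put
\[
F_g=\int_1^2P_sg\dd s,\qquad
v(h)=\begin{cases}1,&d=1,\\1+\log(1/h),&d=2,\\h^{2-d},&d\ge3,\end{cases}\qquad
\sigma(h)=\sqrt{\frac{v(h)\log T}T}.
\]
Kac's moment formula \cite{FP} shows that $v(h)$ governs all moments of the occupation time, and not only its variance.

\begin{lemma}\label{lem:kac}
Assume \Aone{} and let $g$ be $h$-localised. Then $P_t|g|\le c_0k_0$ for $t\ge1$, and $\int_0^1P_t|g|\dd t\le Cv(h)$. Moreover, for $j\ge1$ and $y\in E$,
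\[
\E^y\Big[\Big(\int_1^2|g(X_s)|\dd s\Big)^j\Big]\le j!\,(Cv(h))^{j-1}F_{|g|}(y),\qquad F_{|g|}\le c_0k_0 .
\]
\end{lemma}

\paragraph{Notation.}
For fixed $a,\beta,c_0,c_1,\mathsf L$, let $\bH$ be the class of processes that satisfy \Aone, \Amix{} and $\rho|_U\in\mathcal H_U(\beta,\mathsf L)$. Let $\bM$ consist of its Markovian members. For fixed $r_0>0$, let $\bM_+$ consist of the members of $\bM$ with $\rho\ge r_0$ on $U$.

\section{Uniform moment bounds}\label{sec:moments}

Write $\mu_T(g)=T^{-1}\int_0^Tg(X_s)\dd s$ and $\xi_k(g)=\int_k^{k+1}g(X_s)\dd s$. Since $\E[\xi_k(g)\mid\cF_{k-1}]=F_g(Y_{k-1})$ and $\nu(F_g)=\mu(g)$, we have
\begin{equation}\label{split}
\HH(g):=\mu_T(g)-\mu(g)=M(g)+S(F_g),
\end{equation}
where
\[
M(g)=\frac1T\sum_{k=0}^{T-1}\big(\xi_k(g)-F_g(Y_{k-1})\big),\qquad
S(F)=\frac1T\sum_{k=0}^{T-1}\big(F(Y_{k-1})-\nu(F)\big).
\]
The terms of $M(g)$ with even index form a martingale difference sequence, and so do those with odd index.

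\subsection{General framework}

The term $M(g)$ can be bounded by an observable quantity, with no mixing assumption. The bound is a self-normalised inequality in the spirit of \cite{BT}. Let
\[
\varphi(x)=x^2\wedge|x|,\qquad \lambda_h=\frac{\sigma(h)}{v(h)},\qquad
\widehat V_h(g)=\frac1{\log T}\sum_{k=0}^{T-1}\varphi\big(\lambda_h\xi_k(g)\big).
\]

\begin{proposition}\label{prop:short}
Assume \Aone. If $g$ is $h$-localised and $\sigma(h)\le1/\log T$, then
\[
\E\Big[T^{(|M(g)|/\sigma(h)-\widehat V_h(g))/2}\Big]\le C
\qquad\text{and}\qquad
\E\Big[T^{\widehat V_h(g)/2}\Big]\le T^C .
\]
\end{proposition}

Mixing enters only through $S$. For an integer $m\ge1$, put
\[
\bar P_m=\frac1m\sum_{j<m}P_j,\qquad \bar b_m=\frac1T\sum_{k=0}^{T-1}\sum_{j<m}\delta_j(Y_{k-1}),
\]
where $j$ starts at $0$. From now on, $Z$ denotes a nonnegative random variable with $\E[\e^Z]\le C$, which may change from line to line.

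\begin{proposition}\label{prop:long}
Let $F_1,\dots,F_N$ be Borel functions on $E$ bounded by $1$, and let $0<\theta\le1/(4m)$. Then
\begin{align}
\max_i|S(F_i-\bar P_mF_i)|&\le4\theta\bar b_m+\frac{\log N+Z}{\theta T},\label{long1}\\
\max_i|S(F_i)|&\le\frac{2\bar b_m}m+\frac{4m(\log N+Z)}T.\label{long2}
\end{align}
If \Amix{} holds and the family has polynomial size, then for every $p\ge1$,
\begin{equation}\label{long3}
\big\|\max_i|S(F_i)|\big\|_p\le C\gamma_{a/p}\big(T/\log(\e N)\big).
\end{equation}
\end{proposition}

\subsection{Markovian observations}

For general $X$, the factor $\log(\e N)$ in \eqref{long3} cannot be removed, as Theorem \ref{thm:lower} will show. For Markovian $X$ it can. The tool is a smoothed form of the classical balayage of additive functionals \cite{BG}. Mark the path at rate $\kappa$ while it is in a set $O$, and credit the occupation $g(X_{s+t})\dd s$ to the last mark before time $s$. The expected credit defines a new function $w_g$ on $O$. Since the marks divide the time axis among themselves, all the functions $w_g$ share one envelope.

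\begin{lemma}[Sweeping]\label{lem:sweep}
Let $X$ be Markovian, let $O$ be a Borel set and let $\kappa,t>0$. There exist a function $W\ge0$ with $\mu(W)\le1$ and linear maps $g\mapsto u_g$, $g\mapsto w_g$, defined for bounded Borel $g$ vanishing off $O$, with the following properties. The functions $u_g$ and $w_g$ are bounded, $w_g$ vanishes off $O$, $\mu(w_g)=\mu(g)$, and
\begin{equation}\label{poisson}
u_g-P_su_g=\int_0^sP_r(g-w_g)\dd r,\qquad s\ge0 .
\end{equation}
If $g\ge0$, then
\[
0\le u_g\le\frac{\|g\|_\infty}\kappa+\Big\|\int_0^tP_sg\dd s\Big\|_\infty,\qquad 0\le w_g\le\|P_tg\|_\infty W .
\]
\end{lemma}

For $d\ge2$ we sweep once. For $d=1$ we sweep repeatedly, on geometrically increasing time scales. This takes the place of the chaining in an intrinsic metric that is used to study local times of general Markov processes \cite{EK07}.

\begin{proposition}\label{prop:markov}
Let $X$ be Markovian and satisfy \Aone{} and \Amix. Let $\cG$ be a family of polynomial size whose members $g$ vanish off $U$ and are $h_g$-localised for some $h_g$.
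\begin{enumerate}[label=\textup{(\roman*)}]
\item If $d=1$, and if $\rho\ge r_0$ on $U$ or $a>3$, then $\E\big[\max_{g\in\cG}|\HH(g)|\big]\le C\gamma_a(T)$.
\item If $d\ge2$, $a<1$ and $\rho\ge r_0$ on $U$, then $\E\big[\max_{g\in\cG}\big(|S(F_g)|-\sigma(h_g)\big)_+\big]\le C\gamma_a(T)$.
\end{enumerate}
\end{proposition}

\section{Sup-norm adaptive estimation of the stationary density}\label{sec:est}

\subsection{General framework}

Let $\widehat\rho_h(x)=\mu_T(K_h(x-\cdot))$ be the kernel estimator, and fix the exponent $p\ge1$ of the loss. We use a selection rule of Goldenshluger--Lepski type \cite{GL} with random thresholds. For independent data, random thresholds in sup-norm estimation were used in \cite{GN}.
\begin{enumerate}
\item If $d\le2$, fix $A\ge1$ and let $\sH_T=\{T^{-A}\}$. If $d\ge3$, let $A=1$ and
\[
\sH_T=\{h=2^{-j}:\ j\in\mathbb N,\ h\vee\sigma(h)\le1/\log T\}.
\]
\item With $n_0=Ad(d+1)+d+1$, define for $h\in\sH_T$
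\begin{align*}
\widehat\tau(h)&=\sigma(h)\Big(\sup_{x\in D}\widehat V_h(K_h(x-\cdot))+2(n_0+p)+1\Big),\\
\widehat B(h)&=\max_{h'\in\sH_T,\ h'\le h}\big(\|\widehat\rho_h-\widehat\rho_{h'}\|_D-\widehat\tau(h)-\widehat\tau(h')\big)_+ .
\end{align*}
\item Let $\widehat h$ be the largest minimiser of $\widehat B+\widehat\tau$ on $\sH_T$, and put $\widetilde\rho_T=\widehat\rho_{\widehat h}$.
\end{enumerate}
The rule involves none of $\beta,\mathsf L,a,c_0,c_1,r_0$. For $d\le2$ it just returns the bandwidth $T^{-A}$.

\begin{theorem}\label{thm:upper}
Let $d\ge1$, $a>0$ and $\beta\in(0,\ell+1]$. If $d\le2$, take $A\ge1/(2\beta)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For the chosen $p\ge1$,
\[
\sup_{X\in\bH}\E\big[\|\widetilde\rho_T-\rho\|_D^p\big]^{1/p}\le C\big(\Psi_{d,\beta}(T)+\gamma_{a/p}(T/\log T)\big).
\]
\item For Markovian processes,
\[
\sup_{X\in\bM_+}\E\big[\|\widetilde\rho_T-\rho\|_D\big]\le C\big(\Psi_{d,\beta}(T)+\gamma_a(T)\big).
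\]
If $d=1$ and $a>3$, the same bound holds over $\bM$.
\end{enumerate}
\end{theorem}

Both bounds are sharp for $p=1$.

\begin{theorem}\label{thm:lower}
Let $d\ge1$, $a>0$ and $\beta>0$. Suppose that $c_0,c_1,\mathsf L$ and $1/r_0$ exceed a constant depending only on $d,a,\beta,D,U$. Then, with infima over all estimators based on $(X_t)_{0\le t\le T}$,
\begin{align*}
\inf_{\check\rho}\sup_{X\in\bH}\E\big[\|\check\rho-\rho\|_D\big]&\ge c\big(\Psi_{d,\beta}(T)+\gamma_a(T/\log T)\big),\\
\inf_{\check\rho}\sup_{X\in\bM_+}\E\big[\|\check\rho-\rho\|_D\big]&\ge c\big(\Psi_{d,\beta}(T)+\gamma_a(T)\big).
\end{align*}
The lower bound $c\Psi_{d,\beta}(T)$ already holds for a family of reversible diffusions on $\R^d$ that mix exponentially fast with uniform constants.
\end{theorem}

\begin{remark}
\begin{enumerate}[label=(\alph*)]
\item Under exponential mixing we may take $a>p$. Theorem \ref{thm:upper}(i) then gives the non-adaptive rates of \cite[Theorem 4.2]{DST} for every $p$, adaptively and for the whole range of $\beta$. For $d=1$, that paper allows any integrable bound $\alpha(t)$ in place of $c_0t^{-1/2}$. Lemma \ref{lem:kac}, and with it part (i), holds in this generality with the same proof. Part (ii) uses the bound $c_0t^{-1/2}$.
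\item For $d\ge2$, comparing exponents in \eqref{rates} shows that the minimax rate over each of $\bH$, $\bM$ and $\bM_+$ equals $\Psi_{d,\beta}$ if and only if $a\ge\beta/(\beta+d-2)$.
\item One case is not settled exactly. Consider the class $\bM$, where $\rho$ may vanish, and suppose that $d=1$ and $a\le3$, or that $d\ge2$ and $a<\beta/(\beta+d-2)$. The minimax rate then lies between those for $\bM_+$ and $\bH$, which differ by a factor of at most $\sqrt{\log T}$. We also do not claim that the dependence on $p>1$ in part (i) is sharp under polynomial mixing.
\end{enumerate}
\end{remark}

\subsection{Example: L\'evy-driven jump diffusions}

Consider the stationary solution of
\[
\mathrm dX_t=b(X_t)\dd t+\Sigma(X_t)\dd W_t+\Gamma(X_{t-})\dd L_t,
\]
where $W$ is a Brownian motion and $L$ is a compensated pure jump L\'evy process. Assume conditions ($\mathscr J1$)--($\mathscr J3$) of \cite[Section 4.3]{DST}. They ask for bounded Lipschitz coefficients, uniform ellipticity, an inward drift, and a L\'evy measure with a stable-type upper bound and exponential moments. By \cite[Corollary 4.7 and Proposition 4.8]{DST}, $X$ satisfies \Aone{} and is exponentially $\beta$-mixing. Theorem \ref{thm:upper} therefore applies with every $a$.

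\begin{corollary}
If $\rho|_U\in\mathcal H_U(\beta,\mathsf L)$, with $\beta$ as in Theorem \ref{thm:upper}, then $\E[\|\widetilde\rho_T-\rho\|_D]=O(\Psi_{d,\beta}(T))$. In particular, the sup-norm risk for scalar jump diffusions is $O(T^{-1/2})$.
\end{corollary}

For $d=1$ this is the pointwise rate of Amorino and Nualart \cite{AN}, so nothing is lost by taking the supremum.

\appendix

\section{Proof for Section \ref{sec:frame}}

\begin{proof}[Proof of Lemma \ref{lem:kac}]
By \Aone, $P_t|g|\le k_0\min(h^{-d},c_0t^{-d/2})$ for $t\le1$. For $t\ge1$ it follows that $P_t|g|=P_{t-1}P_1|g|\le c_0k_0$. The bound on $\int_0^1P_t|g|\dd t$ is immediate for $d=1$, and for $d\ge2$ it follows by splitting the integral at $h^2$. The $j$-th moment equals
\[
j!\int_{1<s_1<\dots<s_j<2}\E^y\Big[\prod_{i=1}^j|g(X_{s_i})|\Big]\dd s_1\cdots\mathrm ds_j .
\]
Apply the Markov property at $s_{j-1},\dots,s_1$ in turn. Each of the integrals over $s_j,\dots,s_2$ contributes at most $Cv(h)$, and the remaining integral is $F_{|g|}(y)$.
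\end{proof}

\section{Proofs for Section \ref{sec:moments}}

We use the following fact repeatedly:
\begin{equation}\label{union}
\text{if }\E[\e^{\zeta_i}]\le C\text{ for }i=1,\dots,N,\quad\text{then}\quad\max_i\zeta_i\le\log N+Z .
\end{equation}
Indeed, one can take $Z=(\max_i\zeta_i-\log N)_+$.

\begin{proof}[Proof of Proposition \ref{prop:short}]
We suppress the arguments $g$ and $h$. Note that $\lambda v=\sigma$, $T\lambda^2v=\log T$ and $T\lambda=(\log T)/\sigma$. For all real $x$,
\[
\e^{x-\varphi(x)}\le1+x+2|x|^3 .
\]
On $[-1/2,1]$ this follows from $x-x^2\le\log(1+x)$. For $x>1$ the left side equals $1$. For $x<-1/2$ the left side is at most $\e^{-3/4}$ and the right side is at least $3/4$. Hence, by Lemma \ref{lem:kac},
\[
\E\big[\e^{\pm\lambda\xi_k-\varphi(\lambda\xi_k)}\,\big|\,\cF_{k-1}\big]\le\exp\big(\pm\lambda F_g(Y_{k-1})+C\lambda^3v^2\big).
\]
Since $\xi_k$ is $\cF_{k+1}$-measurable, these bounds can be iterated along even $k$ and along odd $k$. The Cauchy--Schwarz inequality combines the two results into
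\[
\E\Big[\exp\Big(\tfrac12\big(\pm T\lambda M-\widehat V\log T\big)\Big)\Big]\le\exp(CT\lambda^3v^2)=\exp(C\sigma\log T)\le C .
\]
This proves the first claim. For the second, use $\e^{\varphi(x)}\le1+x^2\e^{|x|}$ and Lemma \ref{lem:kac}. As $\sigma\le1/\log T$ is small,
\[
\E\big[\e^{\varphi(\lambda\xi_k)}\,\big|\,\cF_{k-1}\big]\le1+C\lambda^2v\sum_{j\ge0}(j+1)(j+2)(C\sigma)^j\le1+C\lambda^2v .
\]
The same iteration gives $\E[T^{\widehat V/2}]\le\exp(CT\lambda^2v)=T^C$.
\end{proof}

The next lemma uses the exponential martingale familiar from Donsker--Varadhan theory.

\begin{lemma}\label{lem:exp}
Let $u,\phi$ be bounded Borel functions on $E$, and let $|\theta|\,\|u\|_\infty\le1/2$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\phi=u-P_1u$, then $\E\big[\exp\sum_{k=0}^{T-1}(\theta\phi-2\theta^2|u\phi|)(Y_{k-1})\big]\le3$.
\item If $u-P_su=\int_0^sP_r\phi\dd r$ for all $s\ge0$, then $\E\big[\exp\int_0^T(\theta\phi-2\theta^2|u\phi|)(Y_s)\dd s\big]\le3$.
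\end{enumerate}
\end{lemma}

\begin{proof}
Let $f=1+\theta u$. Then $1/2\le f\le3/2$ and $\theta\phi/f\ge\theta\phi-2\theta^2|u\phi|$. In case (a), the random variable
\[
\prod_{k=0}^{T-1}\frac{f(Y_k)}{P_1f(Y_{k-1})}=\frac{f(Y_{T-1})}{f(Y_{-1})}\prod_{k=0}^{T-1}\frac f{P_1f}(Y_{k-1})
\]
has mean one, and $f/P_1f=(1-\theta\phi/f)^{-1}\ge\e^{\theta\phi/f}$. In case (b), $f(Y_s)+\int_0^s\theta\phi(Y_r)\dd r$ is a martingale. Integration by parts shows that $f(Y_s)\exp\int_0^s(\theta\phi/f)(Y_r)\dd r$ is one as well \cite[Lemma 4.3.2]{EK}. In both cases the claim follows from $\sup f/\inf f\le3$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:long}]
For $|F|\le1$, let
\[
u=\sum_{j<m}\Big(1-\frac{j+1}m\Big)\big(P_jF-\nu(F)\big).
\]
Then $\phi:=u-P_1u=F-\bar P_mF$, with $|\phi|\le2$ and $|u|\le\sum_{j<m}\delta_j\le2m$. Lemma \ref{lem:exp}(a), applied with $\pm\theta$, gives $\E[\exp(\theta T|S(\phi)|-4\theta^2T\bar b_m)]\le6$. Now \eqref{union} yields \eqref{long1}. Taking $\theta=1/(4m)$ and using $|S(\bar P_mF)|\le\bar b_m/m$ gives \eqref{long2}.

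Under \Amix, the bound $\delta_j\le2$ implies $\|\bar b_m\|_p\le C\sum_{j<m}(1+j)^{-a/p}$. Put $x=T/\log(\e N)$ and $m=\lceil x\gamma_{a/p}(x)\rceil$. In each of the three cases of \eqref{rates}, the last sum is at most $Cm\gamma_{a/p}(x)$. Thus \eqref{long2} implies \eqref{long3}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sweep}]
Put $V=\kappa\one_O$ and $e_s=\exp(-\int_0^sV(X_r)\dd r)$. For $f\ge0$ let $Gf(y)=\E^y[\int_0^\infty e_sf(X_s)\dd s]$, so that $GV\le1$. For $g\ge0$ define
\[
H_g=\int_0^tP_sg\dd s,\qquad u_g=H_g+GP_tg,\qquad w_g=V\,GP_tg,\qquad W=V\,G1,
\]
and extend the first three by linearity. Clearly $0\le w_g\le\|P_tg\|_\infty W$. By stationarity, for every $n>0$,
\[
\E\Big[\int_0^nV(X_0)e_s\dd s\Big]=\E\Big[\int_0^nV(X_{n-s})\,\e^{-\int_{n-s}^nV(X_r)\dd r}\dd s\Big]=\E[1-e_n]\le1 .
\]
Hence $\mu(W)\le1$.

Next, $e_{(s-t)_+}=e_s+\int_{(s-t)_+}^se_rV(X_r)\dd r$. The Markov property and Fubini's theorem therefore give
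\[
u_g(y)=\E^y\Big[\int_0^\infty e_{(s-t)_+}\,g(X_s)\dd s\Big]=Gg(y)+G(VH_g)(y).
\]
Since $g\le\|g\|_\infty V/\kappa$ and $GV\le1$, the stated bound on $u_g$ follows. In particular, $GP_tg$ and $w_g$ are bounded.

Finally, let $f=P_tg$ and $J_s=e_s^{-1}\int_s^\infty e_rf(X_r)\dd r$. Then $J$ is absolutely continuous with $J_s'=V(X_s)J_s-f(X_s)$, and $\E^y[J_s\mid\cF_s]=Gf(X_s)$. Integrating and taking expectations gives
\[
Gf-P_sGf=\int_0^sP_r(f-w_g)\dd r .
\]
Adding the identity $H_g-P_sH_g=\int_0^sP_r(g-f)\dd r$ proves \eqref{poisson}. Integrating \eqref{poisson} against $\mu$ gives $\mu(w_g)=\mu(g)$.
\end{proof}

An integrable envelope can replace a union bound, in the following way.

\begin{lemma}\label{lem:env}
Let $A_1,\dots,A_n$ be disjoint sets with $\mu(A_i)>0$, and let $q\ge1$. Let $\cZ$ be a linear map from the span of the $\one_{A_i}$ to $L^q(\PP)$ such that $\|\cZ(\one_{A_i})\|_q\le s\mu(A_i)$ for all $i$. If $\cG$ is a finite set of nonnegative elements of this span with $\mu(g)\le1$, then
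\[
\big\|\max_{g\in\cG}|\cZ(g)|\big\|_q\le s\,\mu\big(\max_{g\in\cG}g\big)^{1/q}.
\]
\end{lemma}

\begin{proof}
Let $z_i=\cZ(\one_{A_i})/\mu(A_i)$, and let $g_i$ be the value of $g$ on $A_i$. The weights $g_i\mu(A_i)$ have sum at most one. By Jensen's inequality,
\[
|\cZ(g)|^q\le\sum_ig_i\mu(A_i)|z_i|^q\le\sum_i\big(\max_{g'\in\cG}g'_i\big)\mu(A_i)|z_i|^q .
\]
The right side does not depend on $g$. Take expectations.
\end{proof}

The quantities to which we apply this lemma are continuous with respect to $\|g\|_\infty$, and almost surely unchanged when $g$ is modified on a $\mu$-null set. Replacing $g$ by $\varepsilon\lfloor g/\varepsilon\rfloor$ and letting $\varepsilon\to0$, we may therefore assume that a given finite family of bounded nonnegative functions is of the form required in the lemma.

\begin{lemma}\label{lem:rec}
Let $d=1$, and let $X$ be Markovian and satisfy \Aone. Let $O$ be a Borel set on which $\rho\ge r>0$. Let $\cC$ be the set of bounded Borel $g\ge0$ that vanish off $O$ and satisfy $\mu(g)\le1$, and let $\mathfrak m\ge1\vee\sup_{g\in\cC}\|\mu_T(g)\|_4$. Then for every finite $\cG\subset\cC$ and $q\ge1$,
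\[
\E\big[\max_{g\in\cG}|\HH(g)|\big]\le C\Big(r^{-3/4}\sqrt{\frac{\mathfrak m}T}+\frac{r^{-5/4}}T\Big)+\Big(\frac{c_0}r\Big)^{1/q}\sup_{g\in\cC}\|\HH(g)\|_q ,
\]
where $C$ depends only on $c_0$.
\end{lemma}

\begin{proof}
Every $g\in\cC$ satisfies $\|g\|_{L^1}\le1/r$. For $j\ge0$ let $\Lambda_j=2^jc_0/r$. Let $\Theta_j$ be the supremum of $\E[\max_{g\in\cG}|\HH(g)|]$ over the finite sets $\cG\subset\cC$ with $\mu(\max_{g\in\cG}g)\le\Lambda_j$. Every finite family is admissible for some $j$, and Lemma \ref{lem:env} gives $\Theta_0\le\Lambda_0^{1/q}\sup_{g\in\cC}\|\HH(g)\|_q$. It remains to bound the increments of $\Theta_j$.

Let $\cG$ be admissible for $\Theta_{j+1}$. We may assume that it lies in the span of indicators of disjoint sets $A_i\subset O$ of positive measure. Put $f_i=\one_{A_i}/\mu(A_i)\in\cC$. Apply Lemma \ref{lem:sweep} with $t=4^{-j}$ and with $\kappa$ so large that $\|f_i\|_\infty/\kappa\le c_02^{-j}/r$ for all $i$. By \Aone,
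\[
\|u_{f_i}\|_\infty\le b:=3c_02^{-j}/r,\qquad w_g\le\Lambda_jW\quad(g\in\cG).
\]
Thus $\{w_g:g\in\cG\}$ is a subset of $\cC$ that is admissible for $\Theta_j$.

Fix $f=f_i$ and let $\phi=f-w_f$. Then $\mu(\phi)=0$ and $|\phi|\le f+w_f=2f-\phi$. For $|\theta|\le1/(4b)$, Lemma \ref{lem:exp}(b) gives
\[
\E\big[\exp\big((\theta+2\theta^2b)T\,\HH(\phi)-4\theta^2bT\mu_T(f)\big)\big]\le3 .
\]
The number $\theta+2\theta^2b$ has the sign of $\theta$ and modulus at least $|\theta|/2$. Using both signs, we find for $0<\theta\le1/(4b)$ that
\[
|\HH(\phi)|\le8\theta b\,\mu_T(f)+\frac{2Z}{\theta T}.
\]
The choice $\theta=\min\{1/(4b),(b\mathfrak mT)^{-1/2}\}$ yields $\|\HH(\phi)\|_4\le C(\sqrt{b\mathfrak m/T}+b/T)$.

Now apply Lemma \ref{lem:env} with exponent $4$ to $\cZ(g)=\HH(g-w_g)$. Since $\HH(g)=\HH(w_g)+\cZ(g)$, we obtain
\[
\Theta_{j+1}\le\Theta_j+C\Lambda_{j+1}^{1/4}\Big(\sqrt{\frac{b\mathfrak m}T}+\frac bT\Big)
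\le\Theta_j+C2^{-j/4}\Big(r^{-3/4}\sqrt{\frac{\mathfrak m}T}+\frac{r^{-5/4}}T\Big).
\]
Summing over $j$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:markov}]
Splitting each function into its positive and negative parts, we may assume that all $g\in\cG$ are nonnegative. (In (ii) the split is needed only in the range of small $v(h_g)$ below.) Note that $\mu(g)\le c_0k_0$. For $d=1$ we have $v\equiv1$, so Lemma \ref{lem:kac} applies uniformly to all bounded $f$ with $\|f\|_{L^1}\le k_0$.

\medskip\noindent\emph{Part \textup{(i)}, when $\rho\ge r_0$ on $U$.}
Use Lemma \ref{lem:rec} with $O=U$, $r=r_0$ and $q=1$. For $g\in\cC$, Lemma \ref{lem:kac} gives $\|\mu_T(g)\|_4\le\|\xi_0(g)\|_4\le C$. By orthogonality of martingale differences, it also gives $\|M(g)\|_2\le CT^{-1/2}$. By \eqref{long3} with $N=1$, $\E|S(F_g)|\le C\gamma_a(T)$. The claim follows from \eqref{split}.

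\medskip\noindent\emph{Part \textup{(i)}, when $a>3$.}
We first show that, for $T^{-1/2}\le r\le c_0$ and bounded $f\ge0$ with $\|f\|_{L^1}\le1$ and $\mu(f)\le r$,
\begin{equation}\label{fourth}
\|\HH(f)\|_4\le Cr^{1/3}T^{-1/2}.
\end{equation}
Let $F=F_f$, so that $0\le F\le c_0$ and $\nu(F)\le r$. Put $\eta_k=F(Y_k)-\nu(F)$ and $\varrho_j=\E[\eta_0\eta_j]$. Then $|\varrho_j|\le C\min\{r,(1+j)^{-a}\}$, and hence $\sum_j|\varrho_j|\le Cr^{2/3}$. If $i\le j\le k\le l$ and the largest of the three gaps is $n$, then \Amix{} applied across this gap gives
\[
|\E[\eta_i\eta_j\eta_k\eta_l]|\le|\varrho_{j-i}\varrho_{l-k}|+C(1+n)^{-a}.
\]
There are at most $3T(1+n)^2$ such quadruples. Since $a>3$, it follows that $\E[S(F)^4]\le C(r^{4/3}T^{-2}+T^{-3})$.

For martingale differences $\Delta_k$, Rosenthal's inequality \cite[Theorem 2.12]{HH} bounds $\E[(\sum\Delta_k)^4]$ by a constant times $\E[(\sum\E[\Delta_k^2\mid\text{past}])^2]+\sum\E[\Delta_k^4]$. By Lemma \ref{lem:kac}, $\E[\xi_k(f)^2\mid\cF_{k-1}]\le CF(Y_{k-1})$ and $\E[\xi_k(f)^4]\le C$. Therefore
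\[
\E[M(f)^4]\le C\big(T^{-2}\|\nu(F)+S(F)\|_2^2+T^{-3}\big)\le C(r^2T^{-2}+T^{-3}).
\]
As $T^{-3}\le r^2T^{-2}$ and $r\le c_0$, this proves \eqref{fourth}.

Now decompose $U$ into $O_*=U\cap\{\rho\le T^{-1/2}\}$ and the sets $O_r=U\cap\{r<\rho\le2r\}$, where $r=2^iT^{-1/2}\le c_0$ and $i\ge0$. Consider Lemma \ref{lem:rec} for $O=O_r$. By \eqref{fourth}, applied to $f=rg$ with $g\in\cC$, we have $\sup_{g\in\cC}\|\HH(g)\|_4\le Cr^{-2/3}T^{-1/2}\le C$. We may thus take $\mathfrak m=C$. Since $g\one_{O_r}/(2k_0r)\in\cC$ for $g\in\cG$, the lemma with $q=4$ gives
\[
\E\big[\max_{g\in\cG}|\HH(g\one_{O_r})|\big]\le C\big(r^{1/4}T^{-1/2}+r^{-1/4}T^{-1}+r^{1/12}T^{-1/2}\big).
\]
The sum of these bounds over $r$ is at most $CT^{-1/2}$.

It remains to treat $f=g\one_{O_*}$, for which $\mu(f)\le k_0T^{-1/2}$. Let $m=\lceil T^{1/3}\rceil$, $u=\int_0^mP_sf\dd s$ and $\phi=f-P_mf$. By Lemma \ref{lem:kac}, $u\le b:=Cm$. Lemma \ref{lem:exp}(b) with $\theta=1/(4b)$ gives $\E[\exp(\frac12\theta T\mu_T(f-3P_mf))]\le3$. Moreover, $P_mf=P_{m-1}P_1f\le\mu(f)+c_0k_0\delta_{m-1}$. By \eqref{union},
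\[
\E\big[\max_{g\in\cG}\mu_T(g\one_{O_*})\big]\le C\Big(T^{-1/2}+m^{-a}+\frac{m\log T}T\Big)\le CT^{-1/2}.
\]
Since $|\HH(f)|\le\mu_T(f)+\mu(f)$, part (i) follows.

\medskip\noindent\emph{Part \textup{(ii)}.}
Put $m=\lceil T^{1/(1+a)}\rceil$ and $n=\lfloor m(\log T)^{-1/(1-a)}\rfloor$. Then $m/T\asymp m^{-a}\asymp\gamma_a(T)$.

If $v(h_g)>n/\log T$, then $\sigma(h_g)\ge\sqrt{n/T}$, which is of larger order than $m(\log T)/T$. For these $g$, whatever their sign, \eqref{long2} shows that $|S(F_g)|-\sigma(h_g)\le C(\bar b_m/m+mZ/T)$ simultaneously. The right side has expectation at most $C\gamma_a(T)$.

We may therefore assume that $v(h_g)\le n/\log T$ and $g\ge0$ for all $g\in\cG$. Apply Lemma \ref{lem:sweep} with $O=U$, $t=1$ and $\kappa=1+\max_{g\in\cG}\|g\|_\infty$. By Lemma \ref{lem:kac}, $\|u_g\|_\infty\le Cn/\log T$ and $w_g\le c_0k_0W$. Since $\bar P_nF_f=n^{-1}\int_1^{n+1}P_sf\dd s$, identity \eqref{poisson} gives
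\[
F_g=(F_g-\bar P_nF_g)+\frac1nP_1(u_g-P_nu_g)+\bar P_nF_{w_g}.
\]
We bound $\E[\max_{g\in\cG}|S(\cdot)|]$ for each of the three terms.

For the first term, use \eqref{long1} with $n$ in place of $m$ and $\theta=(\log T)/(4m)\le1/(4n)$. The resulting bound is $C(\theta n^{1-a}+m/T)\le C\gamma_a(T)$.

The second term is uniformly bounded by $C/\log T$. By \eqref{long3} it contributes at most $C\gamma_a(T/\log T)/\log T\le C\gamma_a(T)$.

For the third term, consider $\cZ(w)=S(\bar P_nF_w)$ for $w$ vanishing off $U$. We have $\|\bar P_nF_w\|_\infty\le c_0\|w\|_{L^1}\le c_0\mu(|w|)/r_0$. So \eqref{long3} with $N=1$ gives $\E|\cZ(w)|\le C\gamma_a(T)\mu(|w|)$. Lemma \ref{lem:env} with $q=1$, applied to the functions $w_g/(c_0k_0)\le W$, bounds the contribution by $C\gamma_a(T)\mu(W)\le C\gamma_a(T)$.
\end{proof}

\section{Proofs for Section \ref{sec:est}}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
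Write $g_{h,x}=K_h(x-\cdot)$. For $h\in\sH_T$ and $x\in D$, this function is $h$-localised and vanishes off $U$. Also, $h\ge T^{-A}$ and $\sigma(h)\le1/\log T$. By Taylor's formula,
\[
B(h):=\max_{h'\in\sH_T,\ h'\le h}\|K_{h'}*\rho-\rho\|_D\le Ch^\beta .
\]
Let $R=\max_{h\in\sH_T}(\|\widehat\rho_h-K_h*\rho\|_D-\widehat\tau(h))_+$. For every $h\in\sH_T$, the triangle inequality gives $\widehat B(h)\le2B(h)+2R$. By the definitions of $\widehat B$ and $\widehat h$,
\[
\|\widehat\rho_{\widehat h}-\widehat\rho_h\|_D\le\widehat B(\widehat h)+\widehat\tau(\widehat h)+\widehat B(h)+\widehat\tau(h)\le2\widehat B(h)+2\widehat\tau(h).
\]
Consequently,
\begin{equation}\label{oracle}
\|\widetilde\rho_T-\rho\|_D\le5B(h)+3\widehat\tau(h)+5R,\qquad h\in\sH_T .
\end{equation}

Let $D_T\subset D$ be a net of mesh $T^{-A(d+1)-1}$ such that $\sH_T\times D_T$ has at most $CT^{n_0}$ elements. Moving $x$ to the nearest point of $D_T$ changes $g_{h,x}$ by at most $C/T$ in sup-norm. It therefore changes $\HH(g_{h,x})$ by at most $C/T$ and $\widehat V_h(g_{h,x})$ by at most $C$. The second bound of Proposition \ref{prop:short} and \eqref{union} now give
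\begin{equation}\label{tau}
\|\widehat\tau(h)\|_p\le C\sigma(h).
\end{equation}
Define, with maxima over $(h,x)\in\sH_T\times D_T$,
\begin{align*}
R_1&=\max\Big(\frac{|M(g_{h,x})|}{\sigma(h)}-\widehat V_h(g_{h,x})-2(n_0+p)\Big)_+,\\
R_2&=\max\big(|S(F_{g_{h,x}})|-\sigma(h)\big)_+ .
\end{align*}
By \eqref{split} and $\sigma(h)\le1$, we have $R\le R_1+R_2+C/T$. The first bound of Proposition \ref{prop:short} gives $\PP(R_1>z)\le CT^{-p-z/2}$ for $z\ge0$, so that $\|R_1\|_p\le C/T$.

Insert in \eqref{oracle} the bandwidth $h=T^{-A}$ if $d\le2$, and an element $h\asymp(\log T/T)^{1/(2\beta+d-2)}$ of $\sH_T$ if $d\ge3$. Using \eqref{tau}, we get
\begin{equation}\label{final}
\E\big[\|\widetilde\rho_T-\rho\|_D^p\big]^{1/p}\le C\Big(\Psi_{d,\beta}(T)+\sqrt{\log T/T}+\|R_2\|_p\Big).
\end{equation}
As $|F_{g_{h,x}}|\le c_0k_0$, inequality \eqref{long3} yields $\|R_2\|_p\le C\gamma_{a/p}(T/\log T)$. This proves (i), because $\sqrt{\log T/T}\le C\gamma_{a/p}(T/\log T)$.

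For (ii), note that \eqref{final} also holds with first moments on both sides. If $d\ge2$ and $a\ge1$, then $\E[R_2]\le C\gamma_a(T/\log T)\le C\Psi_{d,\beta}(T)$. If $d\ge2$ and $a<1$, Proposition \ref{prop:markov}(ii) gives $\E[R_2]\le C\gamma_a(T)$. If $d=1$, then with $h=T^{-A}$,
\[
\|\widetilde\rho_T-\rho\|_D\le CT^{-A\beta}+C/T+\max_{x\in D_T}|\HH(g_{h,x})|,
\]
and Proposition \ref{prop:markov}(i) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
We use two standard facts \cite[Chapter 2]{Tsy}. Let $\PP_j$ denote laws of the observation, with invariant densities $\rho_j$.
\begin{itemize}
\item If $\|\rho_0-\rho_1\|_D\ge2s$ and $\KL(\PP_1,\PP_0)\le1/2$, then the minimax risk is at least $s/4$.
\item If $N\ge16$, $\|\rho_i-\rho_j\|_D\ge2s$ for $1\le i<j\le N$, and $\KL(\PP_j,\PP_0)\le\frac14\log N$ for all $j$, then it is at least $s/2$ (Fano's lemma).
\end{itemize}
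Fix a ball $B_0$ with closure in $D$ and a cube $Q=[-R_0,R_0]^d\supset\overline U$. Below, $\varepsilon>0$ is a sufficiently small constant. Since $\bM_+\subset\bH$, it suffices to prove the bounds $c\Psi_{d,\beta}(T)$ and $c\gamma_a(T)$ for $\bM_+$, and $c\gamma_a(T/\log T)$ for $\bH$.

\medskip\noindent\emph{Step 1: a family of diffusions.}
Let $\rho_0$ be a smooth positive probability density that is constant on $Q$ and proportional to $\e^{-|x|}$ for large $|x|$. Fix $q\in(d,\infty)$. For $\phi\in C_c^\infty(B_0)$ with $0\le\phi\le1/2$ and $\|\nabla\phi\|_{L^q}\le C$, let $\rho_\phi\propto\rho_0(1+\phi)$. Let $\PP_\phi$ be the law of the stationary solution of
\[
\mathrm dX_t=b(X_t)\dd t+\mathrm dW_t,\qquad b=\tfrac12\nabla\log\rho_\phi .
\]
This process is reversible with invariant density $\rho_\phi$. We check \Aone{} and exponential mixing with constants independent of $\phi$.

The drift is bounded uniformly in $L^\infty+L^q$. Let $n_t$ be the Gaussian heat kernel, and put $N(t)=\sup_{s\le t}s^{d/2}\|p_s\|_\infty$. This is finite because each $b$ is smooth and bounded. Duhamel's formula reads
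\[
p_t(x,y)=n_t(x-y)+\int_0^t\!\!\int p_s(x,z)\,b(z)\cdot\nabla n_{t-s}(z-y)\dd z\dd s .
\]
Let $t\le1$. For $s<t/2$, H\"older's inequality gives $\int p_s(x,z)|b(z)|\dd z\le C(1+N(t))s^{-d/(2q)}$, while $\|\nabla n_{t-s}\|_\infty\le Ct^{-(d+1)/2}$. For $s\ge t/2$, we have $\|p_s\|_\infty\le CN(t)t^{-d/2}$ and $\int|b(z)||\nabla n_{t-s}(z-y)|\dd z\le C(t-s)^{-1/2-d/(2q)}$. Hence
\[
N(t)\le C+Ct^{(1-d/q)/2}(1+N(t)).
\]
So $N(t_0)\le C$ for some fixed $t_0>0$. As $\|p_t\|_\infty$ is nonincreasing in $t$, \Aone{} follows.

Up to fixed constant factors, $\rho_\phi$ is comparable to the log-concave function $\e^{-|x|}$. It therefore satisfies a Poincar\'e inequality with a uniform constant \cite[Chapter 4]{BGL}. By reversibility, for $t\ge1$,
\[
\delta_t(x)\le\e^{-c(t-1)}\Big(\int\frac{p_1(x,y)^2}{\rho_\phi(y)}\dd y\Big)^{1/2}=\e^{-c(t-1)}\Big(\frac{p_2(x,x)}{\rho_\phi(x)}\Big)^{1/2}.
\]
Since $p_2\le C$ and $\int\sqrt{\rho_\phi}\le C$, the mixing is uniformly exponential. Finally, Girsanov's theorem gives
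\[
\KL(\PP_\phi,\PP_0)\le C\big(\|\phi\|_\infty+T\|\nabla\phi\|_{L^2}^2\big).
\]

\medskip\noindent\emph{Step 2: the bound $\Psi_{d,\beta}$.}
Let $\omega$ be smooth with $0\le\omega\le1$, equal to $1$ on $\{|x|\le1/2\}$ and to $0$ on $\{|x|\ge1\}$.

If $d=1$, compare $\phi=0$ with $\phi=\varepsilon T^{-1/2}\omega_0$, where $\omega_0$ is a fixed translate and dilate of $\omega$ supported in $B_0$. The divergence is at most $1/2$, and the densities differ by at least $c\varepsilon T^{-1/2}$ on $D$.

If $d\ge3$, let $h=(\log T/T)^{1/(2\beta+d-2)}$. Take $N\asymp h^{-d}$ functions $\phi_j=\varepsilon h^\beta\omega((\cdot-x_j)/h)$ with disjoint supports in $B_0$. Then $\|\nabla\phi_j\|_{L^q}\le Ch^{\beta-1+d/q}$, which is bounded if $q$ is close enough to $d$. Also, $T\|\nabla\phi_j\|_{L^2}^2\le C\varepsilon^2\log T$.

If $d=2$, we use a logarithmic profile, as in \cite{AN,AG21}. Let $J=\lfloor(\log_2T)/(4\beta+4)\rfloor$, and take $N\asymp4^J$ functions
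\[
\phi_j=\varepsilon T^{-1/2}\sum_{i=J}^{2J-1}\omega\big(2^i(\cdot-x_j)\big)
\]
with disjoint supports in $B_0$. Their gradients and $\beta$-H\"older norms are at most $CT^{-1/2}2^{2J(\beta+1)}\le C$. The gradients of the summands are supported on non-overlapping annuli, so $T\|\nabla\phi_j\|_{L^2}^2\le C\varepsilon^2J$.

In the last two cases, the processes belong to $\bM_+$ and $\log N\asymp\log T$. The densities $\rho_{\phi_j}$ have the same normalising constant, so their mutual distances are at least $c\phi_j(x_j)\asymp\varepsilon\Psi_{d,\beta}(T)$. Fano's lemma gives the claim.

\medskip\noindent\emph{Step 3: slow switches.}
Let $x=T$ or $x=T/\log T$, and choose an integer $J$ with $2^J\asymp x\gamma_a(x)$. Then $2^J\le T$. For $0\le l\le J$, put $\eta_l=2^{l-J}$ and
\[
\varepsilon_l=\varepsilon2^{-al}\quad\text{if }a\le1,\qquad\qquad\varepsilon_l=\varepsilon\one_{\{l=0\}}\quad\text{if }a>1 .
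\]
We may assume that $\sum_l\varepsilon_l\le1/2$. In each of the three cases of \eqref{rates},
\begin{equation}\label{budget}
\sum_l\varepsilon_l\eta_l\asymp\varepsilon\gamma_a(x),\qquad
\sum_l(1+T2^{-l})\varepsilon_l\eta_l^2\le\frac{2T}{2^J}\sum_l\varepsilon_l\eta_l\le\frac{C\varepsilon T}x .
\end{equation}
Let $\pi_l$ be a law on a finite set containing $0$, with $\pi_l(0)\ge1-\varepsilon_l$. Let $\zeta^l$ be the stationary process that is redrawn from $\pi_l$ at the times of a Poisson process of rate $2^{-l}$. Let $B$ be stationary reflected Brownian motion in $Q$, whose transition density is at most $Ct^{-d/2}$ for $t\le1$. Take all these processes independent, and put $Y=(B,\zeta^0,\dots,\zeta^J)$. Total variation is subadditive over products, so
\[
\nu(\delta_t)\le C\e^{-ct}+4\sum_l\varepsilon_l\,\e^{-t2^{-l}}\le C(1+t)^{-a}.
\]
Revealing the Poisson times and all draws can only increase a divergence. Hence, for two choices $(\pi_l')$ and $(\pi_l)$, the divergence between the laws of $Y$ on $[0,T]$ is at most
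\begin{equation}\label{klswitch}
\sum_l(1+T2^{-l})\,\KL(\pi_l',\pi_l).
\end{equation}

\medskip\noindent\emph{Step 4: the bound $\gamma_a(T)$ for $\bM_+$.}
Take $x=T$ and $\zeta^l\in\{0,1\}$. With $\mathbf e_1$ the first unit vector, let
\[
X_t=B_t+3R_0\,\mathbf e_1\sum_l2^l\zeta_t^l .
\]
Since $X_t$ determines $Y_t$, the process $X$ is Markovian on a finite union of cubes. It satisfies \Aone, and $\rho=|Q|^{-1}\prod_l\pi_l(0)\ge(2|Q|)^{-1}$ on $Q$. Thus $X\in\bM_+$.

Compare $\pi_l(1)=\varepsilon_l$ with $\pi_l'(1)=\varepsilon_l(1-\eta_l)$. The two densities differ on $Q$ by at least $(2|Q|)^{-1}\sum_l\varepsilon_l\eta_l$. Bounding the divergence by the $\chi^2$ distance gives $\KL(\pi_l',\pi_l)\le2\varepsilon_l\eta_l^2$. By \eqref{budget} and \eqref{klswitch}, the two-point bound gives the claim.

\medskip\noindent\emph{Step 5: the bound $\gamma_a(T/\log T)$ for $\bH$.}
Take $x=T/\log T$ and $h=\gamma_a(x)^{1/\beta}$. Choose $N\asymp1/h$ points of $B_0$ whose first coordinates $s_1,\dots,s_N$ are $2h$-separated. Let $\psi$ be smooth and supported in $[-1,1]$, with $|\psi|\le1$, $\psi(0)=1$ and $\int\psi=0$. The switches now take values in $\{0\}\cup\{-1,1\}^N$. For $z$ in this set, let $\Phi_z$ be the increasing bijection of $[-R_0,R_0]$ that maps the uniform law to the law with density
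\[
\frac1{2R_0}\Big(1+\frac12\sum_{i=1}^Nz_i\,\psi\Big(\frac{s-s_i}h\Big)\Big).
\]
Let $\zeta_t$ be the nonzero $\zeta_t^l$ of highest index $l$, or $0$ if there is none. We observe
\[
X_t=\big(\Phi_{\zeta_t}(B_t^1),B_t^2,\dots,B_t^d\big).
\]
Conditioning on the switches and using $(\Phi_z^{-1})'\le3/2$ gives \Aone.

Under $\PP_j$, $0\le j\le N$, a draw of $\zeta^l$ equals $0$ with probability $1-\varepsilon_l$. Otherwise it consists of independent signs $z_i$ with means $\eta_l\one_{\{i=j\}}$. For $j\ge1$, the density of $X_t$ at $y\in Q$ is then
\[
\rho_j(y)=\frac1{|Q|}\Big(1+\frac\Delta2\,\psi\Big(\frac{y_1-s_j}h\Big)\Big),\qquad
\Delta=\sum_l\varepsilon_l\eta_l\prod_{l'>l}(1-\varepsilon_{l'})\asymp\varepsilon h^\beta .
\]
These processes belong to $\bH$, and their densities have mutual distances at least $c\varepsilon\gamma_a(x)$. One draw at level $l$ contributes a divergence of at most $\varepsilon_l\eta_l^2$. By \eqref{budget} and \eqref{klswitch}, $\KL(\PP_j,\PP_0)\le C\varepsilon\log T\le\frac14\log N$. Fano's lemma completes the proof.
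\end{proof}

\end{document}
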